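# Key local scoring rules and self-adjointness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parry, Dawid and Lauritzen showed that the key local score functions on a real interval are exactly the Euler–Lagrange expressions of 1-homogeneous functions, and so never depend on a normalizing constant. We give a short, self-contained proof of this theorem. It rests on one integration-by-parts identity, containing an arbitrary function $v$. Taking $v$ to be the quoted density gives both directions of the theorem. Taking $v$ to be a monomial shows that there are no key local scores of odd order.

## 1. Introduction

A *scoring rule* $S$ charges a penalty $S(x,Q)$ to a forecaster who quotes the distribution $Q$ and then observes $x$. Write $S(P,Q)$ for the expected penalty when $x$ is drawn from $P$. The rule is *proper* if $S(P,Q)\ge S(P,P)$ for all $P,Q$ under consideration. It is *local* if it uses only $x$ and the values at $x$ of the density $q$ of $Q$ and finitely many of its derivatives. The best known examples are the log score $-\ln q$ and the score $q''/q-\frac12(q'/q)^2$ of Hyvärinen (2005).

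Parry, Dawid and Lauritzen (2012), hereafter PDL, used a variational argument to reduce the search for proper local rules, apart from multiples of the log score, to a linear "key equation" $Ls=0$. Their main result, Theorem 6.4, describes all solutions of this equation and shows that each is unchanged when $q$ is multiplied by a positive constant.

This paper gives a simpler proof of that result, under the same hypotheses. Let $M$ be the linearization of the score at $q$, and $M^*$ its formal adjoint. Scale invariance says that $Mq=0$, while the key equation says that $M^*q=0$. For an Euler–Lagrange expression $M=M^*$, so these are the same condition.

Section 2 sets out the definitions, and Section 3 proves that $M=M^*$. The main theorem follows in Section 4, and the possible orders of a key local score are found in Section 5. Section 6 compares the argument with the original and notes its extension to several dimensions.

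### 1.1. Related work

Theorems 4.1 and 5.1 below are due to PDL. They prove the first through an algebra of differential operators, and exclude odd orders by a separate induction using gauge transformations. Walker and Villa (2021, Theorem A.1) rederive one implication with the same operators. Ehm and Gneiting (2012) treat order two by a tangent construction, and Parry (2016) constructs local rules on multidimensional outcome spaces.

The closest precedent for our argument concerns finite sample spaces. There Dawid, Lauritzen and Parry (2012, Section 5) note that the key equation makes the score a gradient. They then combine that equation with the symmetry of the Jacobian matrix to make the radial derivative of the score vanish. Our proof carries their idea over to densities, with $M$ in place of the Jacobian.

Lemma 3.1 is classical: it is the easy half of the criterion of Helmholtz (1887) in the inverse problem of the calculus of variations. The even order of scalar Euler–Lagrange expressions is a familiar consequence, and the relation $Mq=M^*q$ is a step in the usual reconstruction of a Lagrangian. See Olver (1993, Chapter 5) and Voronov (2004), and Olver and Shakiban (1978) for the polynomial case. Our contribution is to show that this lemma can replace PDL's operator calculus. We prove it in full, and use no result from any of these works.

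## 2. Local scoring rules

### 2.1. Local functions

We keep PDL's notation. Let $\mathcal X\subseteq\mathbb R$ be an open interval.

**Definition 2.1.** A *$q$-function of order $m$* is a smooth (infinitely differentiable) real function $f(x,\mathbf q)$ of $x\in\mathcal X$ and $\mathbf q=(q_0,\dots,q_m)\in(0,\infty)\times\mathbb R^m$. It is *$h$-homogeneous* if $f(x,\lambda\mathbf q)=\lambda^h f(x,\mathbf q)$ for all $\lambda>0$.

A $q$-function may also be regarded as having any higher order. We put $f_{[k]}=\partial f/\partial q_k$ and $f_{[jk]}=\partial^2f/\partial q_j\,\partial q_k$. All sums below run over nonnegative indices and have finitely many nonzero terms.

For a smooth positive function $q$ on an open interval $J\subseteq\mathcal X$, write
$$
f[q](x)=f\{x,q(x),q'(x),\dots,q^{(m)}(x)\}.
$$
A *score function* is a $q$-function $s$, used to define the rule $S(x,Q)=s[q](x)$.

Every point $(x,\mathbf q)$ is attained by some such $q$: take the polynomial with the prescribed derivatives at $x$, on a small enough $J$. An identity between $q$-functions can therefore be checked by evaluating it along each $q$.

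### 2.2. The key equation

The total derivative $D=\partial/\partial x+\sum_k q_{k+1}\,\partial/\partial q_k$ satisfies $(Df)[q]=(f[q])'$. The *Lagrange operator* $\Lambda$, the operator $L$ and the *Euler operator* $E$ are defined by
$$
\Lambda f=\sum_k(-1)^kD^kf_{[k]},\qquad
Lf=-\sum_k(-1)^kD^k\bigl(q_0f_{[k]}\bigr),\qquad
Ef=\sum_kq_kf_{[k]}.
$$

**Definition 2.2.** A *key local score function* is a $q$-function $s$ satisfying $Ls=0$.

In $\Lambda(q_0f)$ the product rule contributes one extra term, at $k=0$. Hence
$$
\Lambda(q_0f)=f-Lf. \tag{1}
$$

### 2.3. Homogeneity

We need two elementary facts.

**(H1)** *A $q$-function $f$ is 0-homogeneous if and only if $Ef=0$.* Indeed, $\lambda\,\frac{\mathrm d}{\mathrm d\lambda}f(x,\lambda\mathbf q)=(Ef)(x,\lambda\mathbf q)$.

**(H2)** *If $\phi$ is 1-homogeneous, then $\Lambda\phi$ is 0-homogeneous.* Indeed, differentiating $\phi(x,\lambda\mathbf q)=\lambda\phi(x,\mathbf q)$ in $q_k$ gives $\phi_{[k]}[\lambda q]=\phi_{[k]}[q]$, and equal functions of $x$ have equal derivatives.

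## 3. Variational analysis

Fix a smooth positive $q$ on $J$. In this section all $q$-functions are evaluated along $q$, and a superscript $(k)$ denotes the $k$th derivative in $x$.

**Lemma 3.1.** *Let $s=\Lambda\phi$, where $\phi$ is any $q$-function. Then, for every smooth function $v$ on $J$,*
$$
\sum_k s_{[k]}\,v^{(k)}=\sum_k(-1)^k\bigl(s_{[k]}\,v\bigr)^{(k)}. \tag{2}
$$

*Proof.* Call the left side $Mv$. By the chain rule it is the derivative at $\varepsilon=0$ of
$$
s[q+\varepsilon v]=\sum_j(-1)^j\bigl(\phi_{[j]}[q+\varepsilon v]\bigr)^{(j)},
$$
which is defined and smooth for $(x,\varepsilon)$ near $J\times\{0\}$. Derivatives in $\varepsilon$ and $x$ commute, so
$$
Mv=\sum_{j,k}(-1)^j\bigl(\phi_{[jk]}\,v^{(k)}\bigr)^{(j)}. \tag{3}
$$
Let $u$ be smooth with compact support in $J$. Integration by parts gives
$$
\int u\,Mv
=\int\sum_{j,k}\phi_{[jk]}\,u^{(j)}v^{(k)}
=\int v\,Mu
=\int u\sum_k(-1)^k\bigl(s_{[k]}\,v\bigr)^{(k)}.
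$$
The first equality uses (3). The second uses (3) for $u$, together with $\phi_{[jk]}=\phi_{[kj]}$. The third uses the definition of $Mu$. There are no boundary terms, since every product contains $u$ or one of its derivatives. As $u$ is arbitrary, (2) follows. ∎

For $v=q$, the left side of (2) is $Es$ and the right side is $-Ls$. Since $q$ was arbitrary,
$$
Es=-Ls\qquad\text{whenever } s=\Lambda\phi. \tag{4}
$$

## 4. Homogeneous scoring rules

We can now prove the main theorem.

**Theorem 4.1** (PDL, Theorem 6.4). *For a $q$-function $s$, the following are equivalent:*

1. *$s$ is a key local score function, that is, $Ls=0$;*
2. *$s=g-Lg$ for some 0-homogeneous $q$-function $g$;*
3. *$s=\Lambda\phi$ for some 1-homogeneous $q$-function $\phi$.*

*When they hold, $s$ is 0-homogeneous.*

*Proof.* $1\Rightarrow2$. If $Ls=0$, then $s=\Lambda(q_0s)$ by (1). So (4) applies and gives $Es=0$. By (H1), $s$ is 0-homogeneous, which is the final assertion, and we may take $g=s$.

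$2\Rightarrow3$. By (1), we may take $\phi=q_0g$.

$3\Rightarrow1$. By (H2) and (H1), $Es=0$. Hence $Ls=0$ by (4). ∎

**Example 4.1.** The Hyvärinen score is $\Lambda\phi$ for $\phi=-q_1^2/(2q_0)$. Its linearization is
$$
Mv=\frac1q\Bigl\{q\Bigl(\frac vq\Bigr)'\Bigr\}'.
$$
In this form both the self-adjointness of $M$ and the relation $Mq=0$ can be read off directly.

## 5. The order of a key local score

For $m\ge1$, a $q$-function $s$ of order $m$ has *exact order* $m$ if $s_{[m]}$ is not identically zero. A second choice of $v$ in (2) settles which orders can occur.

**Theorem 5.1** (PDL, Sections 6 and 7.3). *A key local score function of exact order $m\ge1$ exists if and only if $m$ is even.*

*Proof.* Let $s$ be a key local score function of order $m$. Since $s=\Lambda(q_0s)$, Lemma 3.1 applies. Take $v(x)=(x-x_0)^m$ and evaluate (2) at $x_0\in J$. Only the terms with $k=m$ survive, and they give
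$$
m!\,s_{[m]}=(-1)^m\,m!\,s_{[m]}.
$$
Since $q$ and $x_0$ are arbitrary, $s_{[m]}$ vanishes identically when $m$ is odd.

For $m=2t$, take $\phi=-q_t^2/(2q_0)$. By Theorem 4.1,
$$
s=\Lambda\phi=\tfrac12(q_t/q_0)^2-(-1)^tD^t(q_t/q_0) \tag{5}
$$
is a key local score function. It has order $2t$, and $s_{[2t]}=(-1)^{t+1}/q_0\ne0$. ∎

**Example 5.1.** Consider the positive Schwartz densities $q$ on $\mathbb R$ for which each ratio $q^{(k)}/q$ grows at most polynomially. These include all normal densities. For $p,q$ in this class, put $a=p^{(t)}/p$ and $b=q^{(t)}/q$. Every derivative of $b$ is a polynomial in the ratios $q^{(k)}/q$, so we may integrate by parts without boundary terms. For the score (5) this gives $S(P,Q)=\int p\,(\frac12b^2-ab)$, whence
$$
S(P,Q)-S(P,P)=\frac12\int p\,(a-b)^2\ge0.
$$
Thus each positive even order is attained by a rule that is proper on this class.

## 6. Discussion

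### 6.1. Comparison with the original proof

PDL reach Theorem 4.1 through the following steps, numbered as in their paper:

- the identity $\Lambda D=0$ (Lemma 5.1);
- commutation relations of $E$ with $D$, $L$ and $\Lambda$ (Lemma 5.2);
- the identity $\Lambda E=\Lambda q_0\Lambda$, obtained by an induction (Theorem 5.3);
- homogeneity of the solutions (Theorem 6.1);
- the fact that $L$ is a projection on 0-homogeneous functions (Theorem 6.2 and Corollary 6.3).

Relation (4) is implicit in the first three steps taken together. Here it comes directly from the symmetry $\phi_{[jk]}=\phi_{[kj]}$, with no operator identities to compute and no induction. The same lemma also replaces the descent through gauge transformations that PDL use to exclude odd orders.

The projection property is now a consequence. If $g$ is 0-homogeneous, Theorem 4.1 shows that $g-Lg$ is 0-homogeneous and is annihilated by $L$. Hence $Lg$ is 0-homogeneous and $L^2g=Lg$.

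Like the original theorem, Theorem 4.1 concerns the key equation. Whether a given solution is proper on a given class of densities is a further question, involving concavity and boundary behavior; see PDL (Sections 9 and 10) and Ehm and Gneiting (2012).

### 6.2. Several dimensions

The proofs apply to any nonempty open set $\mathcal X\subseteq\mathbb R^d$. Read $j$ and $k$ as multi-indices, $(-1)^k$ as $(-1)^{|k|}$, $D^k$ as the corresponding product of total derivatives, and $J$ as a ball. Sections 2 and 3 and the proof of Theorem 4.1 then need no other change.

In Theorem 5.1, use $v=(x-x_0)^\alpha$ for each multi-index with $|\alpha|=m$, obtaining $s_{[\alpha]}=(-1)^ms_{[\alpha]}$. For existence, take the derivatives in (5) along a single coordinate. Both theorems therefore hold in every dimension.
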